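\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}

\title{Palindromic antichain polynomials of minuscule posets:\\ an elementary proof of real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a connected minuscule poset. Chen, Dong and Tang proved that the antichain polynomial of $[k]\times P$ has only real negative zeros whenever it is palindromic. Their proof requires several separate classifications of shadows and a computer-assisted study of an elliptic curve of rank four. We give a short elementary proof. One lemma on two consecutive ranks replaces the separate classifications, and a comparison of a second pair of coefficients replaces the elliptic curve.
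\end{abstract}
\tableofcontents

\section{Introduction}

For a finite poset $P$, let $a_j$ count the antichains with $j$ elements, and let $w$ be the largest size of an antichain. The \emph{antichain polynomial} of $P$ is
\[
\cN_P(x)=\sum_{j=0}^w a_jx^j .
\]
Determining $\cN_P(1)$ for a Boolean lattice is Dedekind's problem; see \cite{FRT} for its extension to products of longer chains.

Products of two chains are the first examples of minuscule posets. Write $J(P)$ for the lattice of order ideals of $P$. The poset $P$ is \emph{minuscule} when $J(P)$ is the weight poset of a minuscule representation of a simple Lie algebra. Proctor \cite{Proctor} showed that the connected ones are
\[
[m]\times[n],\qquad H_n=\{(u,v):1\le u\le v\le n\},\qquad K_n=[n]\oplus([1]\sqcup[1])\oplus[n],
\]
and the two posets $J^2([2]\times[3])$ and $J^3([2]\times[3])$.

We call $\cN_P$ \emph{palindromic} if $a_j=a_{w-j}$ for all $j$. In that case
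\[
\cN_P(x)=(1+x)^w\,\Gamma\bigl(x/(1+x)^2\bigr)
\]
for a unique polynomial $\Gamma$, the \emph{$\gamma$-polynomial}. If $\Gamma$ has nonnegative coefficients, then $\cN_P$ is \emph{$\gamma$-positive}.

\begin{conj}[{Ding and Dong \cite[Conjecture B]{DD}}]
For a connected minuscule poset $P$, every palindromic polynomial $\cN_{[k]\times P}$ is $\gamma$-positive.
\end{conj}

A palindromic polynomial with positive coefficients and real zeros is $\gamma$-positive \cite{Gal}. The conjecture therefore follows from the main theorem of \cite{CDT}, which we reprove here.

\begin{thm}[Chen, Dong and Tang]\label{thm:main}
For every connected minuscule poset $P$ and every $k\ge1$, palindromicity of $\cN_{[k]\times P}$ implies that its zeros are real and negative.
\end{thm}

Ding and Dong \cite{DD} found the palindromic cases for $K_n$ and the two exceptional posets. Real-rootedness for $[2]\times[m]\times[n]$ was proved by Jiang \cite{Jiang}, by Ding and Ding \cite{DD2}, and in \cite{CDT}. The hard part of Theorem~\ref{thm:main} is to show that almost all other polynomials $\cN_{[k]\times[m]\times[n]}$ and $\cN_{[k]\times H_n}$ are not palindromic.

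For this, Chen, Dong and Tang compare $a_1$ with $a_{w-1}$. They compute $a_{w-1}$ by a row decomposition for rectangles and by classifying minimum vertex cuts for $H_n$. For $H_n$, the equality $a_1=a_{w-1}$ becomes a cubic Diophantine equation. They rule out its solutions using a Mordell--Weil basis, lower bounds for elliptic logarithms, lattice reduction and an exhaustive computer search.

We keep their first comparison and reach the same cubic, but the proof differs in two ways.
\begin{enumerate}[label=(\roman*)]
\item Lemma~\ref{lem:key} treats both families and all ranks at once. Together with self-duality, it reduces each count to listing a few subpaths of a path.
\item We do not solve the cubic equation. A four-line table shows that any solution is large. For a large solution, $a_2$ is about $a_1^2/3$, whereas Lemma~\ref{lem:key} gives a smaller upper bound for $a_{w-2}$.
\end{enumerate}
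All the arithmetic we add can be checked by hand. We quote Proctor's classification and product formula, the results of \cite{DD} stated in Theorems~\ref{thm:monic} and~\ref{thm:rest}, and Br\"and\'en's theorem on Narayana polynomials. No result of \cite{CDT,DD2,Jiang} is assumed.

Section~\ref{sec:criterion} develops the coefficient criterion and the lemma on consecutive ranks. Sections~\ref{sec:box} and~\ref{sec:H} apply them to $[k]\times[m]\times[n]$ and $[k]\times H_n$. Section~\ref{sec:rest} finishes the proof of Theorem~\ref{thm:main}.

\section{Coefficients and shadows near the middle rank}\label{sec:criterion}

In this section $P$ is $[m]\times[n]$ or $H_n$, and $Q=[k]\times P$. The symbols $a_j$ and $w$ refer to $Q$. The rank levels $P_e$ and $Q_e$ are numbered from $0$ and are empty for indices out of range. Palindromicity requires $a_w=1$. The Sperner property of $Q$ determines when this happens.

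\begin{thm}[{\cite[Lemma 2.3]{DD}}]\label{thm:monic}
For $P=[m]\times[n]$, we have $a_w=1$ exactly when
\[
(k,m,n)=(p+q+1,\ g+q+1,\ g+p+1)
\]
with integers $g,p,q\ge0$. For $P=H_n$, we have $a_w=1$ exactly when $k=2n-1-4s$ with an integer $s\ge0$. In both cases the unique maximum antichain is the middle rank $L=Q_r$.
\end{thm}

We assume $a_w=1$ for the rest of the section. The projection $Q\to P$ maps $L$ bijectively onto the $k$ central ranks
\[
P_g\cup\dots\cup P_{g+k-1},
\]
where $g=2s$ in the case of $H_n$.

\subsection{The coefficients below the leading term}

Let $T$ count the antichains of size $w-1$ in $Q_{\le r}$ that are not contained in $L$. Let $B$ count all antichains of size $w-2$ in $Q_{\le r}$. The first identity below, and the splitting used to prove it, come from \cite[Section 2]{CDT}.

\begin{lem}\label{lem:split}
We have $a_{w-1}=w+2T$ and $a_{w-2}\le T^2+2B$. In particular, if $\cN_Q$ is palindromic, then $|Q|=w+2T$.
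\end{lem}

\begin{proof}
Suppose that an antichain $A$ has a nonempty part $A^-$ below $L$ and a nonempty part $A^+$ above $L$. Let $L^\pm$ be the set of elements of $L$ comparable with some element of $A^\pm$. The sets $L^-$ and $L^+$ are disjoint, since $A$ is an antichain. The antichains $\hat A^\pm=A^\pm\cup(L\setminus L^\pm)$ differ from $L$, so
\[
|A|\le|\hat A^-|+|\hat A^+|-w\le w-2 .
\]
If $|A|=w-2$, then both $\hat A^\pm$ have size $w-1$, and they determine $A$. Every other antichain lies in $Q_{\le r}$ or $Q_{\ge r}$. These two posets are dual to each other, and the assertions follow.
\end{proof}

Write $\nabla S$ for the set of elements covering some element of $S$. A \emph{pair of depth $i$} is a pair $(S,\Lambda)$ with
\[
S\subseteq Q_{r-i},\qquad \nabla S\subseteq\Lambda\subseteq Q_{r-i+1}.
\]
Its \emph{cost} is $|\Lambda|-|S|$. The next lemma is a form of the rank pushing of \cite{CDT}.

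\begin{lem}\label{lem:sequence}
The antichains $A\subseteq Q_{\le r}$ correspond bijectively to the sequences $(S^i,\Lambda^i)_{i\ge1}$ in which the $i$th term is a pair of depth $i$ and
\[
\Lambda^i=\nabla S^i\subseteq S^{i-1}\qquad(i\ge2).
\]
The costs sum to $w-|A|$. Moreover, $A\subseteq L$ if and only if $S^1=\varnothing$.
\end{lem}

\begin{proof}
Put $S^0=L$. For $i\ge1$, let $S^i$ consist of the elements of $Q_{r-i}$ lying weakly above some element of $A$, and put $\Lambda^i=S^{i-1}\setminus A$. The inverse map is $A=\bigcup_{i\ge1}(S^{i-1}\setminus\Lambda^i)$, which also gives the formula for $|A|$.
\end{proof}

Note that if some $S^i$ is empty, then all later pairs are empty. When $g=0$ we shall need only a lower bound for $T$.

\begin{lem}\label{lem:boundary}
Suppose that $g=0$ and $\cN_Q$ is palindromic. Then at most $(k-1)|P|/2$ subsets $S$ of $P$ avoid the greatest element $\hat1$ and satisfy $|\nabla S\setminus S|=1$ in $P$.
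\end{lem}

\begin{proof}
Here $L$ projects onto $P$, and $Q_{r-1}$ projects onto $P\setminus\{\hat1\}$. Each such $S$ gives a pair $(S,S\cup\nabla S)$ of depth one and cost one, hence an antichain counted by $T$. Lemma~\ref{lem:split} gives $2T=(k-1)|P|$.
\end{proof}

\subsection{Shadows between consecutive ranks}

Assume now that $g\ge1$. The rank sizes of $P$ are symmetric and unimodal, and the cover relations between $P_e$ and $P_{e+1}$ form a path. Put
\[
\epsilon_e=|P_{e+1}|-|P_e|\in\{1,0,-1\},\qquad \sigma=|P_g|=|P_{g+k-1}|.
\]
Since $|Q_r|-|Q_{r-1}|=\sigma-|P_{g-1}|$ is positive, we have $|P_{g-1}|=\sigma-1$ and $\sigma\ge2$.

Fix a depth $i$, and put $d=g-i$. The ranks $Q_{r-i}$ and $Q_{r-i+1}$ split into $k$ \emph{rows}, indexed by $e=d,\dots,d+k-1$. Row $e$ is the path whose \emph{lower vertices} are the copy of $P_e$ in $Q_{r-i}$ and whose \emph{upper vertices} are the copy of $P_{e+1}$ in $Q_{r-i+1}$. The \emph{first row} is row $d$; it lies in $\{k\}\times P$. A \emph{lower end} is a lower vertex with just one neighbour in its row. Thus a nonempty row $e$ has $1-\epsilon_e$ lower ends.

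The only other cover relations between the two ranks join each lower vertex of a row $e>d$ to its copy among the upper vertices of row $e-1$. For a pair $(S,\Lambda)$, let $S_e\subseteq P_e$ and $\Lambda_e\subseteq P_{e+1}$ be its parts in row $e$. Then
\begin{equation}\label{eq:support}
S_e\subseteq\Lambda_{e-1}\qquad(e>d).
\end{equation}
The cost of the pair is the sum of the row costs $c_e=|\Lambda_e|-|S_e|$. Row $e$ is \emph{vacant} if $S_e=\Lambda_e=\varnothing$.

The connected components of $S_e\cup\Lambda_e$ in row $e$ are called \emph{segments}. Since $\Lambda_e$ contains all neighbours of $S_e$ in the row, a segment can stop only at an upper vertex or at a lower end. A segment containing $j$ lower ends therefore contributes $1-j$ to $c_e$. We call it \emph{paid} if $j=0$ and \emph{free} if $j=1$. If $j=2$, it is the whole row.

A pair is \emph{regular} if $c_e\ge0$ for every $e$, and \emph{coregular} if $c_e\ge\epsilon_e$ for every $e$.

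\begin{lem}\label{lem:key}
A pair of depth $i\ge1$ that is neither regular nor coregular has cost at least $|P_{d+k}|$.
\end{lem}

\begin{proof}
The count by segments shows that $c_e\ge\min(0,\epsilon_e)$. It also shows that $c_e<\epsilon_e$ only if $\epsilon_e=1$ and the row is vacant, and that $c_e<0$ only if $\epsilon_e=-1$ and $S_e=P_e$. Let $e_1$ be a row of the first kind and $e_2$ a row of the second kind.

By unimodality, $e_1<e_2$. For the same reason $c_e\ge0$ when $e\le e_1$, and $c_e\ge\epsilon_e$ when $e\ge e_2$. Between these rows, \eqref{eq:support} gives $c_e\ge|S_{e+1}|-|S_e|$, and it also gives $S_{e_1+1}=\varnothing$. Summing over the three ranges, we find that the cost is at least
\[
0+|P_{e_2}|+\bigl(|P_{d+k}|-|P_{e_2}|\bigr)=|P_{d+k}|.\qedhere
\]
\end{proof}

Complementing both sets of a pair, exchanging them, and applying the order-reversing involution of $Q$ gives its \emph{dual}, a pair of depth $1-i$. The row of the dual that corresponds to row $e$ has cost $c_e-\epsilon_e$. Duality is thus a bijection from the coregular pairs of depth $i$ to the regular pairs of depth $1-i$.

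\begin{cor}\label{cor:key}
Every pair of depth $i\ge1$ has nonnegative cost. If $1\le i\le k$, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a pair of cost less than $\sigma$ is regular or coregular;
\item the cost of a coregular pair exceeds that of its dual by at least one, and by exactly one if $i=1$;
\item a pair of cost zero is regular.
\end{enumerate}
\end{cor}

\begin{proof}
The cost of a pair exceeds that of its dual by $\sum_e\epsilon_e=|P_{d+k}|-|P_d|$, which is nonnegative for $i\ge1$. For $1\le i\le k$ we have $|P_{d+k}|\ge\sigma>|P_d|$, and for $i=1$ these two sizes are $\sigma$ and $\sigma-1$. Now apply Lemma~\ref{lem:key}.
\end{proof}

It remains to understand regular pairs. In such a pair, $c_e$ is the number of paid segments in row $e$. In particular, a row with no lower end is vacant or has $c_e\ge1$. By \eqref{eq:support},
\begin{equation}\label{eq:growth}
|\Lambda_e|\le|\Lambda_{e-1}|+c_e\qquad(e>d),
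\end{equation}
so a row of cost zero that follows a vacant row is vacant.

A \emph{track} is a regular pair of cost one whose first row is vacant.

\begin{lem}\label{lem:track}
A track with $S=\varnothing$ is a single upper vertex. The tracks with $S\ne\varnothing$ correspond bijectively to the saturated chains of $P$ that consist of lower ends of the rows $d+2,\dots,d+k-1$.
\end{lem}

\begin{proof}
In the first nonvacant row, $S_e=\varnothing$ by \eqref{eq:support}, so $\Lambda_e$ is a single vertex and this row carries the whole cost. Each later row has cost zero and at most one vertex in $\Lambda$. If it is not vacant, it consists of a lower end, which is the copy of the preceding upper vertex, and the unique neighbour of that end. Conversely, each such chain defines a track.
\end{proof}

\section{Products of three chains}\label{sec:box}

\subsection{All three chains have at least three elements}

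\begin{thm}\label{thm:box}
If $k,m,n\ge3$, then $\cN_{[k]\times[m]\times[n]}$ is not palindromic.
\end{thm}

\begin{proof}
Suppose that it is, and take $g,p,q$ from Theorem~\ref{thm:monic}. Permuting the three chains permutes these parameters.

Suppose first that one parameter vanishes, say $g=0$. Then $k=m+n-1$. The condition of Lemma~\ref{lem:boundary} holds for $U\setminus\{\hat1\}$ whenever $U$ is an upper ideal of $P=[m]\times[n]$ with $|U|\ge2$. It also holds for $\{(m,1)\}$ and $\{(1,n)\}$. This gives $\binom{m+n}{m}$ distinct sets. But $(m+n)(m+n-1)\ge4mn-m-n>3mn$, so
\[
\binom{m+n}{m}\ge\binom{m+n}{3}>\frac{(m+n-2)mn}{2}=\frac{(k-1)|P|}{2},
\]
a contradiction.

Now let $g,p,q\ge1$. No row $e\le g$ has a lower end. By Corollary~\ref{cor:key} and \eqref{eq:growth}, a pair of cost zero and depth one or two is empty. Hence $T$ counts the pairs of depth one and cost one with $S\ne\varnothing$. Each of them is regular or coregular, and there are three possibilities.
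\begin{itemize}
\item The pair is regular and its first row $g-1$ is not vacant. Then row $g$ and all later rows are vacant. The pair is one paid segment, determined by two distinct vertices of $P_g$. This gives $\binom{g+1}2$ pairs.
\item The pair is a track. The lower ends form the two chains $(m,1),\dots,(m,p)$ and $(1,n),\dots,(q,n)$. This gives $\binom{p+1}2+\binom{q+1}2$ pairs.
\item The pair is coregular. Its dual is regular of cost zero with first row $g$, so the dual is empty. This gives one pair.
\end{itemize}
Since $w=mn-g(g+1)$, adding these counts gives
\[
|Q|-w-2T=(g+p)(p+q)(q+g)+2(gp+pq+qg)-2>0,
\]
contrary to Lemma~\ref{lem:split}.
\end{proof}

\subsection{Real-rootedness when one chain is short}

An antichain of $[m]\times[n]$ can be written uniquely as $\{(x_i,n+1-y_i)\}$, where $X=(x_1<x_2<\cdots)$ and $Y=(y_1<y_2<\cdots)$ are subsets of $[m]$ and $[n]$ of equal size. Consequently,
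\begin{equation}\label{eq:rectangle}
\cN_{[m]\times[n]}=G+xG',\qquad\text{where}\quad G(x)=\sum_{j\ge0}\frac1{j+1}\binom mj\binom njx^j .
\end{equation}
The following formula is a specialization of one of Krattenthaler and Sulanke \cite{KS}, as Jiang \cite{Jiang} observed; it is also proved in \cite{CDT}. Our proof uses Krattenthaler's method of exchanging the tails of two-rowed arrays \cite{Kratt}.

\begin{lem}\label{lem:two}
We have $\displaystyle \cN_{[2]\times[m]\times[n]}=(G+xG')^2-\frac{(m+1)(n+1)}{mn}(xG')^2$.
\end{lem}

\begin{proof}
Choose antichains $(X,Y)$ and $(X',Y')$ in the first and second layers. Their union fails to be an antichain exactly when $x_i\le x'_j$ and $y_i\ge y'_j$ for some $i,j$. Call such a quadruple \emph{bad}.

For any four finite increasing sequences of positive integers, put
\[
\alpha(i)=1+|\{t:x'_t<x_i\}|\quad(i\le|X|),\qquad
\beta(j)=1+|\{t:y_t<y'_j\}|\quad(j\le|Y'|).
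\]
A \emph{crossing} is a pair $(i,j)$ with $\alpha(i)=j$ and $\beta(j)=i$. Both maps are weakly increasing, so the crossings are totally ordered. If $|X|=|Y|$ and $|X'|=|Y'|$, then any crossing witnesses badness. Conversely, the lexicographically least witness of badness is a crossing.

At the first crossing $(i,j)$, make the replacements
\begin{align*}
X&\mapsto(x_1,\dots,x_i,\ x'_j+1,x'_{j+1}+1,\dots),&
X'&\mapsto(x'_1,\dots,x'_{j-1},\ x_{i+1}-1,x_{i+2}-1,\dots),\\
Y'&\mapsto(y'_1,\dots,y'_j,\ y_i+1,y_{i+1}+1,\dots),&
Y&\mapsto(y_1,\dots,y_{i-1},\ y'_{j+1}-1,y'_{j+2}-1,\dots).
\end{align*}
The new sequences are increasing and have the same first crossing. The operation is therefore an involution, and it preserves $|X|+|X'|$. It sends a bad quadruple to one with
\begin{equation}\label{eq:shifted}
\begin{gathered}
X\subseteq[m+1],\quad Y\subseteq[n-1],\quad X'\subseteq[m-1],\quad Y'\subseteq[n+1],\\
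|X|=|Y|+2,\qquad |Y'|=|X'|+2 .
\end{gathered}
\end{equation}

Conversely, under \eqref{eq:shifted} the values of $\alpha$ are less than $|Y'|$ and those of $\beta$ are less than $|X|$. The weakly increasing map $\beta\circ\alpha$ has a fixed point, so a crossing exists. Every crossing has $x_i\le m$ and $y'_j\le n$, so the involution returns a bad quadruple. The generating function of bad quadruples is thus
\[
\sum_j\binom{m+1}{j+1}\binom{n-1}{j-1}x^j\cdot\sum_j\binom{m-1}{j-1}\binom{n+1}{j+1}x^j
=\frac{m+1}{n}\,xG'\cdot\frac{n+1}{m}\,xG'.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:short}
If $\min(k,m,n)\le2$, then $\cN_{[k]\times[m]\times[n]}$ is real-rooted.
\end{thm}

\begin{proof}
We may assume that $k\le2$. By \eqref{eq:rectangle} and Lemma~\ref{lem:two}, the polynomial is a product of factors $G+cxG'$ with $c$ real, as in \cite{CDT}. The Leibniz rule gives the Rodrigues formula
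\[
\frac1{m!}\frac{d^m}{dy^m}\bigl(y^n(1+y)^{m+1}\bigr)=(m+1)\,y^n(1+y)\,G(1+1/y).
\]
The left side is real-rooted by Rolle's theorem. Hence the zeros $\theta$ of $G$ are real, and they are negative because $G$ has positive coefficients. If $\operatorname{Im}x>0$, then $xG'/G=\sum_\theta x/(x-\theta)$ has positive imaginary part. Therefore $G+cxG'$ does not vanish at $x$.
\end{proof}

\section{The family $[k]\times H_n$}\label{sec:H}

By Theorem~\ref{thm:monic}, we need only consider
\[
k=2m+1,\qquad n=m+2s+1\qquad(m,s\ge0).
\]
For $e\le n-1$ we have $|P_e|=\lfloor e/2\rfloor+1$. Hence $g=2s$, $\sigma=s+1$, and
\[
w=\binom{n+1}2-2s(s+1)=\binom{m+2}2+(2m+1)s .
\]

\subsection{Rows and pairs of cost zero}

Let $s\ge1$. Each row has an \emph{inner} end, on the diagonal $u=v$, and an \emph{outer} end. The inner end of row $e$ is a lower end exactly when $e$ is even. The outer end is a lower end exactly when $e\ge2s+m$; it then lies on the side $v=n$.

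An \emph{inner segment} is a free segment that contains the inner lower end. It consists of the $j$ innermost lower vertices and the $j$ innermost upper vertices of an even row, for some $j$. We allow $j=0$.

\begin{lem}\label{lem:zero}
Let $m\ge2$ and $s\ge1$. A regular pair of cost zero and depth $i\ge-1$ is empty if $i$ is odd. If $i$ is even, it is an inner segment in the first row. For $1\le i\le5$ this describes all pairs of cost zero.
\end{lem}

\begin{proof}
If $i$ is odd, the first row is an odd row $e\le2s+1$. If $i$ is even, the second row is. This row has no lower end, so it is vacant, and by \eqref{eq:growth} so are all later rows. The last statement is Corollary~\ref{cor:key}(iii).
\end{proof}

\subsection{The coefficient $a_{w-1}$}

Define
\begin{equation}\label{eq:F}
F(m,s)=-2s^3+(12m-15)s^2+(12m^2+18m-31)s+3m^3+6m^2-3m-12 .
\end{equation}
This is the cubic of \cite{CDT}, where the following count was first obtained.

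\begin{prop}\label{prop:T}
Let $s\ge1$. If $m\ge2$, then
\begin{equation}\label{eq:T}
T=\frac{s^3}3+\frac{7s^2}2+\frac{37s}6+2+\frac{m^2+3m}2,
\end{equation}
and $3(|Q|-w-2T)=F(m,s)$. If $m=1$, then $3(|Q|-w-2T)\le-s(s-1)(2s+5)$.
\end{prop}

\begin{proof}
Let $m\ge2$. By Lemmas~\ref{lem:sequence} and~\ref{lem:zero}, an antichain of size $w-1$ in $Q_{\le r}$ is given by a pair of depth one and cost one, followed by an inner segment of depth two. The upper vertices of that segment must lie in $S^1$. By Corollary~\ref{cor:key}, the first pair has one of three types.

\smallskip
\emph{Type I: regular, with nonvacant first row.} Row $2s-1$ contains one paid segment, row $2s$ contains only an inner segment, and all later rows are vacant. The upper vertices of the paid segment form an interval of $P_{2s}$.

There are $\binom{s+1}2$ intervals that avoid the inner end, and for these both inner segments are empty. For the interval of the $j$ innermost vertices, $1\le j\le s+1$, there are $j+1$ choices in row $2s$ and $j$ choices at depth two. Thus there are $(s+1)(s+2)$ pairs of this type. After omitting the $s+1$ antichains contained in $L$, their contribution to $T$ is
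\[
\binom{s+1}2+\sum_{j=1}^{s+1}j(j+1)-(s+1).
\]

\emph{Type II: a track.} The segment of depth two is empty. The chains of Lemma~\ref{lem:track} are the intervals of the chain of $m$ outer lower ends, and the $m-1$ single inner ends in the rows $2s+2,2s+4,\dots,2s+2m-2$. The contribution is $\binom{m+1}2+m-1$.

\smallskip
\emph{Type III: coregular.} The dual is one of the $s+2$ inner segments in row $2s$ at depth zero. The pair therefore contains all rows but the last in full, so it is not of type I or II. There are $s+1$ choices at depth two, and the contribution is $(s+1)(s+2)$.

\smallskip
The three contributions sum to \eqref{eq:T}. Substituting $|Q|=(2m+1)\binom{n+1}2$ gives \eqref{eq:F}.

For $m=1$, all the antichains just listed still exist. The only repetition is that the type III pair with vacant last row is also of type I, so $s+1$ antichains are listed twice. Hence
\[
3(|Q|-w-2T)\le F(1,s)+6(s+1)=-s(s-1)(2s+5).\qedhere
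\]
\end{proof}

\begin{lem}\label{lem:large}
If $F(m,s)=0$ for integers $m\ge2$ and $s\ge1$, then $m\ge218$ and $s>6.9m-5.5$.
\end{lem}

\begin{proof}
For $m\ge2$, the coefficients of \eqref{eq:F} in $s$ have signs $-,+,+,+$. So $F(m,\cdot)$ has a unique positive zero $s_m$, where it changes from positive to negative. For $m=2,3,4,5$, this zero lies in $(8,9)$, $(15,16)$, $(22,23)$, $(28,29)$, respectively.

For larger $m$, put $F_\nu(m)=\frac{500}3F\bigl(m,\frac{69m-\nu}{10}\bigr)$. Each of the four cubics below has two sign changes, is positive at $0$, and is negative at $1$. It therefore has exactly one zero in $(1,\infty)$, where it changes from negative to positive.
\[
\begin{array}{c|l|c}
\nu&F_\nu(m)&\text{the zero lies in}\\ \hline
55&17m^3+1730m^2-11125m+6250&(5,6)\\
54&17m^3-71m^2-8934m+5488&(24,25)\\
53&17m^3-1872m^2-6841m+4784&(113,114)\\
52&17m^3-3673m^2-4846m+4136&(217,218)
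\end{array}
\]
The first line gives $69m-10s_m<55$ for all $m\ge6$. The last gives $69m-10s_m>52$ for $m\le217$. If $s_m$ were an integer for some $6\le m\le217$, then $m$ would be a zero of $F_{53}$ or $F_{54}$. The middle lines exclude this.
\end{proof}

\subsection{The coefficient $a_{w-2}$}

The number $T^2$ has order $s^6$. We now show that, in the range left by Lemma~\ref{lem:large}, the other term in the bound $a_{w-2}\le T^2+2B$ is small in comparison. Crude estimates suffice.

\begin{prop}\label{prop:B}
If $m\ge4$, $s\ge1400$ and $m+1\le0.147s$, then $B<s^6/60$.
\end{prop}

\begin{proof}
We first count pairs of cost at most two. Since $\sigma>2$, Corollary~\ref{cor:key}(i) applies to them.

\medskip\noindent\textbf{Step 1. Tracks and bases.}
By Lemma~\ref{lem:track}, the number of tracks at each of the depths $0,1,2$ is at most
\[
w+\binom{m+2}2+m\le(m+2)^2+2(m+1)s<s^2/3 .
\]
In particular, $w<s^2/3$.

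The \emph{base} of a regular pair is its part before the first vacant row. The remainder is a regular pair with vacant first row. Odd rows up to $2s+3$ have no lower ends, so each such row in the base contains a paid segment. It follows that a base of depth one and cost at most two lies in the first four rows. A base of depth zero or two and cost at most one lies in the first three rows.

Within these rows, join each odd row to the next by the cover relation between their inner ends. The resulting \emph{double row} is a path with at most $2s+4$ upper vertices. By \eqref{eq:support}, a nonempty inner segment in its even half is attached to a paid segment in its odd half. The part of the base in a double row thus consists of subpaths that end in upper vertices, one for each paid segment. Each subpath can be chosen in at most
\[
I=\binom{2s+5}2<2.01s^2
\]
ways.

\medskip\noindent\textbf{Step 2. Four counts.}

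(a) \emph{There are at most $1.4s^2$ pairs of depth one and cost one.} Types I, II and III in the proof of Proposition~\ref{prop:T} give at most $(s+1)(s+2)+s^2/3+(s+2)$.

\smallskip
(b) \emph{At depth zero or two, there are at most $3s^3$ regular pairs of cost one.} Such a pair is determined by its inner segment in the first row and one further object: a track, a paid segment in the first row, or a subpath of the following double row. The number of choices is at most
\[
(s+2)\left(\frac{s^2}3+\binom{s+2}2+I\right)<3s^3 .
\]

(c) \emph{There are at most $6.5s^4$ pairs of depth one and cost two with nonvacant first row.} A regular pair whose base has cost two consists of two subpaths of the first two double rows, at least one of them in the first. This gives at most $\frac32I^2$ pairs. A regular pair whose base has cost one consists of a type I pair and a track. This gives at most $(s+1)(s+2)s^2/3$ pairs. By duality and (b), there are at most $3s^3$ coregular pairs. The sum is less than $6.5s^4$.

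\smallskip
(d) \emph{There are at most $s^6/160$ pairs of depth one and cost two with vacant first row.} Such a pair is not coregular, so it is regular. By \eqref{eq:growth}, each row has at most two vertices in $\Lambda$. Let $e$ be the last row with a paid segment.

If $c_e=2$, then the earlier rows are vacant and row $e$ consists of two upper vertices. This gives at most $\binom w2$ choices. If $c_e=1$, then the earlier rows form a track. There are then at most two choices for $S_e\subseteq\Lambda_{e-1}$, and $\Lambda_e$ consists of the neighbours of $S_e$ and at most one other vertex. This gives at most $2w\cdot s^2/3$ choices for the rows up to $e$.

After row $e$, all segments are free. Each has at most two upper vertices, whereas each row has more than $s$. By \eqref{eq:support}, each vertex of $\Lambda_e$ can only be continued through some number of consecutive rows, keeping its position counted from the nearer end. These numbers determine the later rows. Each is at most $m$, because only $m$ rows have an outer lower end and no two consecutive rows have an inner lower end. The total is at most
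\[
\left(\binom w2+\frac{2ws^2}3\right)(m+1)^2\le\frac5{18}(0.147)^2s^6<\frac{s^6}{160}.
\]

\medskip\noindent\textbf{Step 3. Antichains.}
Apply Lemma~\ref{lem:sequence} to an antichain counted by $B$. The costs are nonnegative and sum to two. By Lemma~\ref{lem:zero}, a pair of cost zero at depth $1$, $3$ or $5$ is empty, and so are all later pairs. The sequence of costs therefore begins with
\[
(2,0,0),\qquad(1,1,0)\qquad\text{or}\qquad(1,0,1,0,0).
\]

For $(2,0,0)$, the second pair is an inner segment. It has at most $s+1$ choices, and it is empty if the first row of the first pair is vacant. By (c) and (d), this case gives at most $7s^5+s^6/160$ antichains.

For $(1,1,0)$, the second pair is regular or coregular. If it is coregular, its dual has depth $-1$ and cost zero, so it is empty. By (a) and (b), this case gives at most $1.4s^2(3s^3+1)$ antichains.

For $(1,0,1,0,0)$, the second pair is one of $s+1$ inner segments. Since $\Lambda^3\subseteq S^2$, the third pair lies in its first row, where it is one paid segment. Its upper vertices form an interval of $P_{2s-2}$, and the fourth pair is an inner segment. As for type I, these last two pairs have at most $\binom s2+\sum_{j=1}^sj=s^2$ choices. This case gives at most $1.4s^2(s+1)s^2$ antichains.

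The last two cases together give less than $6s^5$. Hence $B<s^6/160+13s^5$, which is less than $s^6/60$ because $s>13\cdot96$.
\end{proof}

\begin{thm}\label{thm:H}
If $k\ge2$ and $\cN_{[k]\times H_n}$ is palindromic, then
\[
(k,n)\in\{(3,2),(5,3),(3,4),(7,4)\}.
\]
\end{thm}

\begin{proof}
Here $m\ge1$. Suppose first that $s=0$, so that $k=2n-1$, and let $n\ge5$. The poset $H_n$ has $2^n$ upper ideals. The following distinct sets satisfy the condition of Lemma~\ref{lem:boundary}:
\begin{itemize}
\item $U\setminus\{(n,n)\}$, for each upper ideal $U$ with $|U|\ge2$;
\item $U\setminus\{(n-1,n),(n,n)\}$, for each upper ideal $U$ with $|U|\ge3$;
\item $\{(1,1)\}$ and $\{(2,2)\}$.
\end{itemize}
Thus $2^{n+1}-3\le(n^3-n)/2$. This fails for $n=5$, where it reads $61\le60$. It then fails for all larger $n$, since at each step the left side more than doubles and the right side less than doubles. So $s=0$ leaves only $(3,2)$, $(5,3)$ and $(7,4)$.

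Let $s\ge1$. If $m=1$, then Lemma~\ref{lem:split} and Proposition~\ref{prop:T} force $s=1$, that is, $(k,n)=(3,4)$. If $m\ge2$, they give $F(m,s)=0$. By Lemma~\ref{lem:large}, the hypotheses of Proposition~\ref{prop:B} hold, and moreover $k>400$ and $n>2800$. Since $T>s^3/3$ by \eqref{eq:T}, we obtain
\begin{equation}\label{eq:upper}
a_{w-2}\le T^2+2B<T^2+\frac{s^6}{30}<1.3\,T^2 .
\end{equation}

On the other hand, $H_n$ has $h=\binom{n+1}2$ elements and $\binom{n+1}4$ incomparable pairs. A comparable pair lifts to $\binom k2$ antichains of $Q$, and an incomparable pair lifts to $k^2$. Using $\binom{n+1}4\ge\frac{h^2}6\left(1-\frac4n\right)$ and $kh=|Q|>2T$, we get
\[
a_2=\binom k2\binom h2+\binom{k+1}2\binom{n+1}4\ge(0.249+0.083)(kh)^2>1.32\,T^2 .
\]
Together with \eqref{eq:upper}, this contradicts $a_2=a_{w-2}$.
\end{proof}

\subsection{Real-rootedness}

We use a standard observation (see \cite{Gal}). If a $\gamma$-polynomial factors as $\prod_j(1+\theta_jt)$ with all $\theta_j>0$, then the corresponding palindromic polynomial is real-rooted. Indeed, it is a power of $1+x$ times the real-rooted quadratics $(1+x)^2+\theta_jx$.

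\begin{prop}\label{prop:Hroots}
The polynomial $\cN_{H_n}$ is real-rooted for every $n$. If $\cN_{[3]\times H_4}$ or $\cN_{[7]\times H_4}$ is palindromic, then it is real-rooted.
\end{prop}

\begin{proof}
The antichains $\{(u_i,v_i)\}$ of size $j$ in $H_n$ correspond to the subsets
\[
u_1<\dots<u_j<v_j+1<\dots<v_1+1
\]
of $[n+1]$. Hence $2\cN_{H_n}(y^2)=(1+y)^{n+1}+(1-y)^{n+1}$. At a zero we have $|1+y|=|1-y|$, so $y^2$ is real.

For $[k]\times H_4$, the coefficient $a_j$ counts the strictly order-reversing maps from $j$-element subsets of $H_4$ to $[k]$. For $k=3$ this gives $a_1=30$ and $a_2=165$. For $k=7$, grouping the subsets by their incomparability graphs gives $a_1=70$, $a_2=1085$, and
\begin{align*}
a_3&=85\cdot35+30\cdot91+5\cdot147=6440,\\
a_4&=105\cdot35+75\cdot105+301+24\cdot175+4\cdot371+245=17780 .
\end{align*}
Proctor's formula \cite[Theorem 6]{Proctor} states that
\[
\cN_{[k]\times P}(1)=\prod_{e\ge0}\left(\frac{k+e+1}{e+1}\right)^{|P_e|}
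\]
for minuscule $P$. Here its values are $672$ and $75504$. The degrees are $6$ and $10$, so these data determine the two polynomials if they are palindromic. The $\gamma$-polynomials, which agree with those in \cite{CDT}, are
\[
1+24t+54t^2+8t^3\qquad\text{and}\qquad1+60t+560t^2+1280t^3+690t^4+40t^5 .
\]
The first alternates in sign at $0,-\frac1{10},-1,-\infty$, and the second at $0,-\frac1{10},-\frac14,-1,-2,-\infty$. So both have only negative zeros.
\end{proof}

\section{The remaining minuscule posets and the main theorem}\label{sec:rest}

\begin{thm}[{\cite[Lemma 2.3 and Section 3]{DD}}]\label{thm:rest}
For the other connected minuscule posets, $\cN_{[k]\times P}$ is palindromic only in the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P=K_n$ and $k=1$, where the polynomial is $1+(2n+2)x+x^2$.
\item $P=K_n$ and $k=2n+1$, where it is the Narayana polynomial of type $D_{2n+2}$.
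\item $P=J^2([2]\times[3])$ and $k=5$ or $11$, where the $\gamma$-polynomials are
\begin{align*}
\Gamma_5(t)&=1+70t+745t^2+1850t^3+1025t^4+62t^5,\\
\Gamma_{11}(t)&=1+160t+4900t^2+49280t^3+194810t^4\\
&\qquad+314720t^5+193760t^6+35840t^7+860t^8 .
\end{align*}
\item $P=J^3([2]\times[3])$ and $k=1$, where the polynomial is $(1+x)(1+26x+x^2)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An antichain polynomial has positive coefficients, so its real zeros are negative. It suffices to prove real-rootedness.

Consider first the cases of Theorem~\ref{thm:rest}. Cases (i) and (iv) are immediate. For (ii), the Narayana polynomials of type $D$ are real-rooted by Br\"and\'en \cite[Theorem 7.1]{Branden}. For (iii), $\Gamma_5$ alternates in sign at
\[
0,\ -\tfrac1{10},\ -\tfrac14,\ -1,\ -2,\ -\infty,
\]
and $\Gamma_{11}$ alternates in sign at
\[
0,\ -\tfrac1{50},\ -\tfrac1{10},\ -\tfrac15,\ -\tfrac25,\ -1,\ -2,\ -10,\ -\infty .
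\]
Both have only negative zeros, so the observation before Proposition~\ref{prop:Hroots} applies.

For $P=[m]\times[n]$, combine Theorems~\ref{thm:box} and~\ref{thm:short}. For $P=H_n$, Theorem~\ref{thm:H} and Proposition~\ref{prop:Hroots} leave only $[3]\times H_2$ and $[5]\times H_3$. These have already been treated, since $H_2\cong[1]\times[3]$ and $H_3\cong K_2$. By Proctor's classification, there are no other cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Branden}
P. Br\"and\'en, On linear transformations preserving the P\'olya frequency property, \emph{Trans. Amer. Math. Soc.} 358 (2006), 3697--3716.

\bibitem{CDT}
X. Chen, Y. Dong and S. Tang, Antichain polynomials of products of chains and minuscule posets, arXiv:2609.28983.

\bibitem{DD2}
J. Ding and L. Ding, A common interleaver for two antichain polynomials on $[k]\times P_{n,s}$, arXiv:2609.25717.

\bibitem{DD}
J. Ding and C.-P. Dong, Antichain generating polynomials of posets, arXiv:1905.06692.

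\bibitem{FRT}
V. Falgas-Ravry, E. R\"aty and I. Tomon, Dedekind's problem in the hypergrid, arXiv:2310.12946.

\bibitem{Gal}
\'S. R. Gal, Real root conjecture fails for five- and higher-dimensional spheres, \emph{Discrete Comput. Geom.} 34 (2005), 269--284.

\bibitem{Jiang}
W. Jiang, Real stability of layer-refined antichain polynomials for three-chain products with a two-element factor, arXiv:2609.10609.

\bibitem{Kratt}
C. Krattenthaler, Counting nonintersecting lattice paths with turns, \emph{S\'em. Lothar. Combin.} 34 (1995), Article B34i.

\bibitem{KS}
C. Krattenthaler and R. A. Sulanke, Counting pairs of nonintersecting lattice paths with respect to weighted turns, \emph{Discrete Math.} 153 (1996), 189--198.

\bibitem{Proctor}
R. A. Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, \emph{European J. Combin.} 5 (1984), 331--350.

\end{thebibliography}
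\end{document}
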